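\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{The best attainable $Z'$ signal in leptonic annihilation:\\ joint optimization of observables and beam polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio of the $Z'$ signal to its statistical uncertainty in $e^+e^-\to\mu^+\mu^-$ is maximized simultaneously over the weight function, the spin directions of both beams, and the division of luminosity between runs. A sharp bound on the information carried by transverse polarization is derived for a general $e^+e^-$ process with chirality-conserving electron couplings. With its help, it is proved at Born level that any run plan can be replaced by two longitudinal settings with no loss for any $Z'$ couplings or $Z$--$Z'$ mixing angle. The global maximum follows in closed form. For ten popular models at 500 GeV, it exceeds the optimal observables for unpolarized beams by factors of 1.1 to 2.1. No measurement of the final state can raise the resulting mass reach by more than 12\%, or by more than about 1\% in five of the models. A single weight function with the best guaranteed efficiency for unknown couplings is also obtained.
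\end{abstract}
\maketitle

\section{Introduction}

A linear $e^+e^-$ collider such as the ILC \cite{TDR} would test the Standard Model (SM) at energies from 250 GeV to 1 TeV with both beams polarized. A $Z'$ boson of several TeV could appear there only as a small distortion of fermion pair production. It is therefore important to know how strong a signal can be extracted from a given luminosity.

When the beams are fixed, the answer is given by the optimal observables \cite{AS,DN}. Gulov and Moroz \cite{GM}, continuing Ref.~\cite{G}, constructed them for ten $Z'$ models in $e^+e^-\to\mu^+\mu^-$. They found the weight function of the scattering angle with the largest signal-to-uncertainty ratio, related it to the $\chi^2$ fit, and computed the exclusion reaches. This optimum refers to one model and one state of the beams.

The state of the beams, however, is a choice of the experiment. Longitudinal polarization is well known to help in searches for contact interactions \cite{BOPP,POWER,Han}, and the luminosity sharing between longitudinal settings has been optimized numerically for Higgs measurements \cite{Durieux}. Transverse polarization adds an azimuthal dependence which measures other products of amplitudes. The closest study is that of Diehl, Nachtmann, and Nagel \cite{DNN1,DNN2}. They compared purely longitudinal and purely transverse beams numerically for $W$ pairs, found that both are needed there, and left open whether intermediate spin directions could do better. For lepton pairs, it was found recently that about half of the $\gamma$--$Z$ interference in the full spin-dependent transition matrix is accessible only with transverse polarization \cite{Alt}. To our knowledge, the optimum over all beam states has not been established.

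In this paper we find that optimum. We first bound the information supplied by transverse polarization in a general process. Then we show that for lepton pairs this information never compensates the loss of annihilation rate caused by tilting the spins. The result is an inequality between information matrices, so it covers all $Z'$ models and all multiparameter fits at once. We also remove the need to select a model before constructing the observable.

For illustration we take the models and couplings of Ref.~\cite{GM}:
\begin{itemize}
\item the Sequential Standard Model (SSM);
\item the $\mathrm{E}_6$ models $\chi$, $\psi$, and $\eta$;
\item the symmetric (LRS) and alternative (ALR) left-right models;
\item the Littlest (LH) and Simplest Little (SLH) Higgs models;
\item the $\mathrm{U}(1)_X$ model with $x=1$ and $x=-1.25$.
\end{itemize}

The plan of the paper is the following. Section \ref{s:xs} gives the cross section for arbitrary beam spins. In Sec.~\ref{s:oo} the optimal observable for longitudinal beams is evaluated analytically. The bound for transverse polarization is derived in Sec.~\ref{s:tr} and leads to the global optimum in Sec.~\ref{s:opt}. Section \ref{s:fit} treats the $\chi^2$ fit and unknown couplings, and Sec.~\ref{s:mix} the $Z$--$Z'$ mixing. The exclusion reaches and the limits of the analysis are given in the Discussion.

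\section{The differential cross sections}\label{s:xs}

Let $p$ and $q$ be the largest available degrees of polarization of the electron and positron beams, not both zero. The polarization vectors may have any direction, with
\begin{equation}
p_z^2+p_\perp^2\le p^2,\qquad q_z^2+q_\perp^2\le q^2 .
\end{equation}
Positive $p_z$ means an excess of left-handed electrons, and positive $q_z$ an excess of right-handed positrons. For massless electrons with chirality-conserving couplings, only the states $e^-_Le^+_R$ and $e^-_Re^+_L$ annihilate. Their populations and their coherence are
\begin{equation}
\rho_{L,R}=\frac{(1\pm p_z)(1\pm q_z)}{4},\qquad c=\frac{p_\perp q_\perp}{4}.
\end{equation}

Denote by $\phi$ the overall azimuth of the event and by $y$ the other recorded variables, which are invariant under rotations about the beam. The acceptance is assumed uniform in $\phi$. The cross section with respect to $dy\,d\phi/2\pi$ is \cite{Hikasa,DNN2}
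\begin{equation}
\Sigma=\rho_L|m_L|^2+\rho_R|m_R|^2
+2c\,\mathrm{Re}\big[e^{i\Phi}\langle m_L,m_R\rangle\big],
\label{xs}
\end{equation}
where $\Phi=2\phi+\mathrm{const}$. The amplitudes $m_{L,R}(y)$ are vectors whose components label everything that is not observed. The scalar product is antilinear in its first argument.

For muon pairs, $y$ is the cosine $z$ of the scattering angle, $|z|\le z_0$, and the components are the two muon helicities:
\begin{align}
m_L&=C\big(A_{LL}(1+z),\;A_{LR}(1-z)\big),\nonumber\\
m_R&=C\big(A_{RL}(1-z),\;A_{RR}(1+z)\big),
\label{m}
\end{align}
with $C^2=\pi\alpha_\mathrm{em}^2/2s$. We use the Born approximation with running couplings and neglect the boson widths. In the SM,
\begin{equation}
A_{ij}=1+\frac{s\,g_ig_j}{s-M_Z^2},\quad
g_L=\frac{s_W^2-\frac12}{s_Wc_W},\quad g_R=\frac{s_W}{c_W}.
\end{equation}
The values are listed in Table~\ref{t:sm}. A $Z'$ boson with lepton couplings $g'_L=l$ and $g'_R=r$, in units of the positron charge, adds
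\begin{equation}
\delta A_{ij}=-\xi\,g'_ig'_j,\qquad \xi=\frac{s}{M_{Z'}^2-s}>0.
\label{dA}
\end{equation}

As in Ref.~\cite{GM}, we keep the interference term, so $\delta$ always denotes a first-order variation around the SM. Unless (\ref{dA}) is invoked, {\it the four $\delta A_{ij}$ are arbitrary real numbers}. This includes several $Z'$ bosons, non-universal couplings, and the $Z$--$Z'$ mixing.

We will need the left-right asymmetry and the angular parameters of the two helicity states,
\begin{align}
&{\cal A}(z)=\frac{|m_L|^2-|m_R|^2}{|m_L|^2+|m_R|^2},\nonumber\\
&\zeta_i=\frac{A_{ii}^2-A_{LR}^2}{A_{ii}^2+A_{LR}^2},\qquad i=L,R.
\end{align}
The only numerical input to the derivation of the global optimum is
\begin{equation}
|{\cal A}(z)|\le0.1,\qquad |\zeta_{L,R}|\le0.71,\qquad z_0\ge0.95 .
\label{cond}
\end{equation}
Table~\ref{t:sm} shows that the first two conditions hold at the ILC energies. The usual cut $10^\circ<\theta<170^\circ$ satisfies the third.

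\begin{table}
\caption{\label{t:sm} The SM amplitudes for the running Weinberg angle of Ref.~\cite{GM}. The asymmetry ${\cal A}$ is largest at $z=1$.}
\centering
\begin{tabular}{cccc}
\hline\hline
 & 250 GeV & 500 GeV & 1 TeV\\
\hline
$s_W^2$ & 0.2368 & 0.2407 & 0.2446\\
$A_{LL}$ & 1.4421 & 1.3805 & 1.3560\\
$A_{RR}$ & 1.3579 & 1.3279 & 1.3265\\
$A_{LR}=A_{RL}$ & 0.6022 & 0.6468 & 0.6591\\
$\zeta_L$ & 0.703 & 0.640 & 0.618\\
$\zeta_R$ & 0.671 & 0.617 & 0.604\\
$\max|{\cal A}|$ & 0.060 & 0.039 & 0.022\\
\hline\hline
\end{tabular}
\end{table}

\section{The optimal observable}\label{s:oo}

A {\it run plan} divides the luminosity ${\cal L}$ into fractions $\lambda_k$ collected with different beam states. Each event of run $k$ is counted with a weight $w_k(y,\phi)$. For Poisson statistics, the signal-to-uncertainty ratio of the weighted sum is
\begin{equation}
N=\sqrt{\cal L}\,\frac{\big|\sum_k\lambda_k\int w_k\,\delta\Sigma_k\big|}
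{\sqrt{\sum_k\lambda_k\int w_k^2\,\Sigma_k}} .
\end{equation}
By the Cauchy--Schwarz inequality, the best weights are $w_k=\delta\Sigma_k/\Sigma_k$ \cite{AS,DN,GM}, and they give
\begin{equation}
N^2={\cal L}\sum_k\lambda_kJ_k,\qquad J=\int\frac{(\delta\Sigma)^2}{\Sigma}.
\label{J}
\end{equation}
The quadratic form $J$ in the variables $\delta A_{ij}$ is the Fisher information per unit luminosity. Our task is to maximize (\ref{J}) over the run plans.

There is a simple ceiling. For any measurement, the rate of an outcome is the squared norm $|m|^2$ of a vector linear in the amplitudes, and $(\delta|m|^2)^2\le4|m|^2|\delta m|^2$. Summing over outcomes, we obtain
\begin{equation}
J\le Q=\rho_LQ_L+\rho_RQ_R,\quad Q_i=4\int dy\,|\delta m_i|^2 .
\label{Q}
\end{equation}
Thus $Q$ is four times the cross section of the $Z'$ exchange alone. This is the familiar bound on an interference term \cite{Fichet}, and a form of the quantum limit \cite{BC} recently studied at colliders in Ref.~\cite{Ai}.

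For longitudinal beams, $J$ can be evaluated explicitly. Let
\begin{align}
&f=\rho_LA_{LL}^2+\rho_RA_{RR}^2,\quad
b=\rho_LA_{LR}^2+\rho_RA_{RL}^2,\nonumber\\
&\zeta=\frac{f-b}{f+b},\qquad D(z)=1+2\zeta z+z^2 .
\end{align}
Then $\Sigma=C^2(f+b)D(z)$. The integrated cross section $\sigma$ is proportional to $f+b$, and the optimal weight is
\begin{equation}
\frac{\delta\Sigma}{\Sigma}=\frac{\delta\sigma}{\sigma}+\delta\zeta\,\frac{2z}{D(z)} .
\label{w}
\end{equation}
The functions $1$ and $2z/D$ are orthogonal with respect to $\Sigma\,dz$. Hence
\begin{align}
J&=\sigma\left[\Big(\frac{\delta\sigma}{\sigma}\Big)^2+h\,\frac{(\delta\zeta)^2}{1-\zeta^2}\right],
\label{Jlong}\\
h&=(1-\zeta^2)\,\frac{\int dz\,4z^2/D(z)}{\int dz\,(1+z^2)} .
\end{align}
For $z_0=1$, elementary integration gives
\begin{align}
h={}&3(1-\zeta^2)(1-\zeta\,\mathrm{artanh}\,\zeta)\nonumber\\
&-\frac{3\pi}{4}(1-2\zeta^2)\sqrt{1-\zeta^2}.
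\label{h}
\end{align}

Let us bound $h$ from below. The identity $(1-z^2)^2+4(1-\zeta^2)z^2=D(z)D(-z)$ yields
\begin{equation}
1-h=\frac{\displaystyle\int dz\,\frac{(1-z^2)^2(1+z^2)}{(1+z^2)^2-4\zeta^2z^2}}
{2(z_0+z_0^3/3)} .
\end{equation}
The numerator is positive and grows with both $|\zeta|$ and $z_0$. Equation (\ref{h}) gives $h=0.564$ at $\zeta=0.71$. For $z_0\ge0.95$ the denominator is smaller than at $z_0=1$ by a factor of at most 1.08. Under the conditions (\ref{cond}), therefore, $1-h\le0.436\times1.08<0.48$.

Denote by $J_L$ and $J_R$ the information for the pure states $\rho_L=1$ and $\rho_R=1$. For such a state, $Q_i$ is given by (\ref{Jlong}) with $h$ replaced by 1, because
\[
\frac{(\delta f)^2}{f}+\frac{(\delta b)^2}{b}
=\frac{(\delta f+\delta b)^2}{f+b}+(f+b)\frac{(\delta\zeta)^2}{1-\zeta^2}.
\]
We conclude that {\it the scattering angle alone retains more than half of the ceiling for every deviation from the SM}:
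\begin{equation}
J_i\ge0.52\,Q_i,\qquad i=L,R.
\label{half}
\end{equation}

\section{Effects of transverse polarization}\label{s:tr}

In this section we use only the structure (\ref{xs}). The process, the recorded variables, and the complex vectors $m_i$ and $\delta m_i$ are arbitrary.

Assume $c>0$, which implies $\rho_{L,R}>0$, and put
\begin{align}
&u=\sqrt{\rho_L}\,m_L,\quad v=\sqrt{\rho_R}\,m_R,\quad S=|u|^2+|v|^2,\nonumber\\
&K=\frac{2\langle u,v\rangle}{S},\qquad \kappa=\frac{c}{\sqrt{\rho_L\rho_R}} .
\end{align}
Since $p_\perp^2\le p^2(1-p_z^2)$, and likewise for the positrons,
\begin{equation}
\kappa\le pq .
\label{kappa}
\end{equation}
The cross section becomes $\Sigma=S[1+\kappa\,\mathrm{Re}(Ke^{i\Phi})]$. At each $y$ we absorb the SM phase of $\langle u,v\rangle$ into $\Phi$, so that $0\le K\le1$ in the SM. Then
\[
\frac{\delta\Sigma}{\Sigma}=\frac{\delta S}{S}
+\kappa\,\frac{\mathrm{Re}\,\delta K\cos\Phi-\mathrm{Im}\,\delta K\sin\Phi}{1+\kappa K\cos\Phi}.
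\]
With $R=\sqrt{1-\kappa^2K^2}$, the azimuthal averages are
\begin{align*}
\overline{\cos^2\Phi/(1+\kappa K\cos\Phi)}&=1/[R(1+R)],\\
\overline{\sin^2\Phi/(1+\kappa K\cos\Phi)}&=1/(1+R),
\end{align*}
and all mixed terms in $J$ average to zero. So the information splits into two parts,
\begin{align}
&J=J_\parallel+G,\quad J_\parallel=\int dy\,\frac{(\delta S)^2}{S},\quad G=\int dy\,g,\nonumber\\
&g=\kappa^2S\left[\frac{(\mathrm{Re}\,\delta K)^2}{R(1+R)}+\frac{(\mathrm{Im}\,\delta K)^2}{1+R}\right].
\label{split}
\end{align}
Here $J_\parallel$ is the information without the azimuth, and $G$ is the gain from transverse polarization.

To estimate $g$, we vary $K$:
\begin{align*}
\mathrm{Re}\,\delta K&=\frac2S\,\mathrm{Re}\big[\langle v-Ku,\delta u\rangle+\langle u-Kv,\delta v\rangle\big],\\
\mathrm{Im}\,\delta K&=\frac2S\,\mathrm{Re}\big[\langle -iv,\delta u\rangle+\langle iu,\delta v\rangle\big].
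\end{align*}
The relation $\langle u,v\rangle=KS/2$ gives
\[
|v-Ku|^2=(1-K^2)|v|^2,\quad |u-Kv|^2=(1-K^2)|u|^2 .
\]
It also shows that $v-Ku$ is orthogonal to $iv$, and $u-Kv$ to $iu$, in the real scalar product $\mathrm{Re}\langle\cdot,\cdot\rangle$. Take the combination $\cos\beta\,\mathrm{Re}\,\delta K/\sqrt{1-K^2}+\sin\beta\,\mathrm{Im}\,\delta K$. For every angle $\beta$, the vectors multiplying $\delta u$ and $\delta v$ in it have norms $2|v|/S$ and $2|u|/S$. Maximizing over $\beta$, we find
\begin{align}
&\frac{(\mathrm{Re}\,\delta K)^2}{1-K^2}+(\mathrm{Im}\,\delta K)^2\le W^2,\nonumber\\
&W=\frac2S\big(|v||\delta u|+|u||\delta v|\big).
\label{W}
\end{align}
If $K=1$, then $u=v$ and $\mathrm{Re}\,\delta K=0$. The terms with $\mathrm{Re}\,\delta K$ are then absent from both (\ref{split}) and (\ref{W}).

Next, $1-K^2\le R^2\le1$ and $R^2\ge1-\kappa^2$. Therefore
\begin{equation}
\frac{1}{R(1+R)}\le\frac{1}{2(1-K^2)},\quad
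\frac{1}{1+R}\le\frac{1}{1+\sqrt{1-\kappa^2}} .
\label{R}
\end{equation}
Since $1/2\le1/(1+\sqrt{1-\kappa^2})$, Eqs.~(\ref{split})--(\ref{R}) give
\[
g\le\big(1-\sqrt{1-\kappa^2}\big)SW^2,\quad
SW^2\le4\big(|\delta u|^2+|\delta v|^2\big).
\]
The value of $\delta K$ does not change if we subtract $u\,\delta S/2S$ from $\delta u$ and $v\,\delta S/2S$ from $\delta v$. This subtraction lowers $4(|\delta u|^2+|\delta v|^2)$ by $(\delta S)^2/S$. Integrating over $y$, we arrive at
\begin{equation}
G\le\big(1-\sqrt{1-\kappa^2}\big)\,(Q-J_\parallel).
\label{G1}
\end{equation}

Together with (\ref{kappa}), this means that {\it the azimuth recovers at most the fraction $1-\sqrt{1-p^2q^2}$ of the information missing without it}. For $p=0.8$ and $q=0.3$ the fraction is below 3\%. The constant cannot be improved: equality holds for purely transverse beams with $m_L=m_R$, $\delta m_L=im_L$, and $\delta m_R=-im_R$. It is a deviation of this absorptive kind that requires transverse beams in $W$ pair production \cite{DNN2}.

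For real amplitudes, such as (\ref{m}), we will need a second estimate. Now $\mathrm{Im}\,\delta K=0$, and the first inequality in (\ref{R}) gives
\begin{align*}
g&\le\frac{\kappa^2SW^2}{2}
=\frac{2c^2}{S}\big(|m_R||\delta m_L|+|m_L||\delta m_R|\big)^2\\
&\le\frac{2c^2}{S}\big(|m_L|^2+|m_R|^2\big)\big(|\delta m_L|^2+|\delta m_R|^2\big).
\end{align*}
In the denominator we use
\[
S\ge2|u||v|=\frac{c}{\kappa}\big(|m_L|^2+|m_R|^2\big)\sqrt{1-{\cal A}^2}.
\]
The result is
\begin{equation}
G\le\frac{\kappa\,c\,(Q_L+Q_R)}{2\sqrt{1-\max{\cal A}^2}} .
\label{G2}
\end{equation}

\section{The optimal beam polarization}\label{s:opt}

Let us single out the two longitudinal settings $(p_z,q_z)=\pm(p,q)$, with information $J_\pm$. Their populations are
\begin{align}
&\rho^\pm_L=\frac{T(1\pm P)}{2},\qquad \rho^\pm_R=\frac{T(1\mp P)}{2},\nonumber\\
&T=\frac{1+pq}{2},\qquad P=\frac{p+q}{1+pq}.
\end{align}
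We are going to reproduce the populations of an arbitrary beam state with these two settings, using only part of the luminosity. The remaining luminosity will be shown to outweigh $G$.

The ratio $\rho_L/\rho_R$ increases with $p_z$ and $q_z$, so it lies between its values in the two settings. Consequently,
\begin{equation}
\rho_i=t_+\rho_i^++t_-\rho_i^-,\qquad t_\pm\ge0,
\label{dec}
\end{equation}
where
\[
t_++t_-=\frac{1+p_zq_z}{1+pq},\qquad t_+-t_-=\frac{p_z+q_z}{p+q}.
\]
The same decomposition holds for $S$ and $\delta S$. By the Cauchy--Schwarz inequality at each $y$,
\begin{equation}
J_\parallel\le t_+J_++t_-J_- .
\label{conv}
\end{equation}
Since $p_zq_z+p_\perp q_\perp\le pq$, the unused fraction of the luminosity is
\begin{equation}
t_0=1-t_+-t_-=\frac{pq-p_zq_z}{2T}\ge\frac{2c}{T}.
\label{t0}
\end{equation}

We divide this fraction equally between the two settings. Their cross sections are $T\bar S(1\pm P{\cal A})$ with $\bar S=(|m_L|^2+|m_R|^2)/2$. Substitution into (\ref{J}) gives
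\begin{equation}
\frac{J_++J_-}{2}=T\int dz\left[\frac{(\delta\bar S)^2}{\bar S}
+\frac{P^2\bar S\,(\delta{\cal A})^2}{1-P^2{\cal A}^2}\right].
\end{equation}
The same formula with $T=P=1$ represents $(J_L+J_R)/2$. Comparing the two term by term, we get
\[
J_++J_-\ge TP^2(1-\max{\cal A}^2)(J_L+J_R).
\]
With (\ref{cond}), (\ref{half}), and (\ref{t0}), the unused luminosity supplies
\begin{equation}
t_0\,\frac{J_++J_-}{2}\ge0.514\,cP^2(Q_L+Q_R).
\label{spare}
\end{equation}
On the other hand, $P^2\ge4pq/(1+pq)^2\ge pq\ge\kappa$. So (\ref{G2}) implies
\begin{equation}
G\le0.503\,cP^2(Q_L+Q_R),
\end{equation}
and $G$ does not exceed (\ref{spare}). For $c=0$ this is trivial, since $G=0$. Adding (\ref{conv}), we obtain the main result:
\begin{align}
&J\le\lambda_+J_++\lambda_-J_-,\nonumber\\
&\lambda_\pm=t_\pm+\frac{t_0}{2}=\frac12\left(1\pm\frac{p_z+q_z}{p+q}\right).
\label{main}
\end{align}

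The fractions $\lambda_\pm$ do not depend on $\delta A_{ij}$, and information is additive over runs. Thus, {\it under the conditions (\ref{cond}) and for all $p,q\le1$, any run plan can be replaced by the two longitudinal settings with the same total luminosity, so that the signal-to-uncertainty ratio does not decrease for any real deviation $\delta A_{ij}$}. In the language of experimental design \cite{Puk}, the information matrix of the new plan dominates that of the old one.

This conclusion does not follow from convexity alone, and some restriction like (\ref{cond}) is necessary. Take $A_{LL}=A_{RR}$ and a left-right symmetric deviation with $\delta\sigma=0$ and $\delta\zeta\ne0$. For a narrow central detector, $z_0\to0$, we have $h\to0$ and $J_\pm/\sigma\to0$. Transverse beams still measure $K=\sqrt{1-\zeta^2}$ at $z=0$, and so they are better in that case.

At the ILC polarizations, (\ref{main}) remains valid when further variables are recorded together with $z$ and $\phi$, such as the decay products in $e^+e^-\to\tau^+\tau^-$ with $m_\tau$ neglected and SM decays. Indeed, extra variables can only increase $J_\pm$. They leave $Q_{L,R}$ unchanged, so (\ref{conv}) and (\ref{spare}) still hold. The amplitudes are now complex, and we use (\ref{G1}) instead of (\ref{G2}). We have $\kappa^2\rho_{L,R}=c^2/\rho_{R,L}$. Also $p_\perp\sqrt{1-p^2}+p|p_z|\le p$, and likewise for the positrons, which gives $c/\rho_{R,L}\le pq/\sqrt{(1-p^2)(1-q^2)}$. Hence
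\begin{align}
&G\le c\,\Gamma\,(Q_L+Q_R),\nonumber\\
&\Gamma=\frac{pq}{\big(1+\sqrt{1-p^2q^2}\big)\sqrt{(1-p^2)(1-q^2)}} .
\end{align}
It suffices that $\Gamma\le P^2/2$. For $p=0.8$ and $q=0.2$, $0.3$, $0.5$, we find $\Gamma=0.14$, $0.21$, $0.40$ against $P^2/2=0.37$, $0.39$, $0.43$.

Let us return to muons and a definite model (\ref{dA}). The right-hand side of (\ref{main}) is linear in $\lambda_\pm$. So {\it the maximum over all weights, spin directions, and run plans} is
\begin{equation}
N_\mathrm{max}^2={\cal L}\max(J_+,J_-).
\label{Nmax}
\end{equation}
It is attained with the weight (\ref{w}) in the better of the two settings. For $z_0=1$, Eq.~(\ref{Jlong}) becomes $J=4\sigma_\mathrm{pt}\xi^2H$, where $\sigma_\mathrm{pt}=4\pi\alpha_\mathrm{em}^2/3s$ and
\begin{align}
&H=\frac{(U+V)^2+h\big(U\sqrt{b/f}-V\sqrt{f/b}\big)^2}{f+b},\nonumber\\
&U=\rho_LA_{LL}l^2+\rho_RA_{RR}r^2,\nonumber\\
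&V=(\rho_L+\rho_R)A_{LR}\,lr .
\label{H}
\end{align}
The ceiling (\ref{Q}) is linear in the populations. By (\ref{dec}), it is also largest in one of the two settings. It corresponds to replacing $H$ by
\begin{equation}
H_\mathrm{lim}=\max_\pm\,(\rho^\pm_Ll^2+\rho^\pm_Rr^2)(l^2+r^2).
\label{Hlim}
\end{equation}

\section{Relation to the $\chi^2$ fit with unknown couplings}\label{s:fit}

In a $\chi^2$ fit with SM variances, the difference $\chi^2(\delta A)-\chi^2(0)$ depends on the data only through the sum of the weights $\delta\Sigma/\Sigma$ over the events \cite{DN,GM}. By (\ref{w}), it is enough to record the number of events and the sum of $2z/D(z)$ in each of the two settings. In view of (\ref{main}), {\it these four numbers, with a suitable luminosity sharing, are at least as informative as the full distribution in $z$ and $\phi$ of any run plan}.

A search for an unknown $Z'$ boson can be reduced further. Let us share the luminosity equally and merge the two samples, so that $\rho_L=\rho_R=(1+pq)/4$. Denote by $N_0$ the ratio given by the optimal observable of the true model with unpolarized beams. The merged sample then allows $\sqrt{1+pq}\,N_0$.

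Consider the weights
\begin{equation}
w_\vartheta(z)=\cos\vartheta+\sin\vartheta\,\sqrt{\frac{1-\zeta^2}{h}}\;\frac{2z}{D(z)},
\label{wtheta}
\end{equation}
which all have the same variance. The optimal weight of a model is a negative multiple of $w_{\vartheta'}$, where
\begin{equation}
\tan\vartheta'=\sqrt h\;\frac{U\sqrt{b/f}-V\sqrt{f/b}}{U+V}.
\label{angle}
\end{equation}
Using $w_\vartheta$ instead multiplies $N$ by $\cos(\vartheta-\vartheta')$. The inequality of the arithmetic and geometric means gives
\begin{equation}
|V|\le\nu U,\qquad \nu=\frac{A_{LR}}{\sqrt{A_{LL}A_{RR}}}<1 .
\end{equation}
Therefore the models fill exactly the interval $\vartheta_1\le\vartheta'\le\vartheta_2$, whose ends are obtained from (\ref{angle}) at $V=\pm\nu U$. Sums over several $Z'$ bosons stay in this interval. We put $\Delta=\vartheta_2-\vartheta_1$.

A component of the weight orthogonal to $1$ and $2z/D$ adds only noise. Among the weights (\ref{wtheta}), the worst-case efficiency is largest at the middle of the interval. Thus, {\it the weight $w_*=w_{(\vartheta_1+\vartheta_2)/2}$ gives a signal of fixed sign with}
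\begin{equation}
N\ge\sqrt{1+pq}\,\cos(\Delta/2)\,N_0
\label{maximin}
\end{equation}
{\it for all couplings, and no other weight for this sample guarantees more.} Sign-definite $Z'$ observables were proposed in Refs.~\cite{OP,G}. The criterion used here is the maximin efficiency of Gastwirth \cite{Gast}.

For $A_{LL}=A_{RR}$, which holds at $s_W^2=1/4$, the bound (\ref{maximin}) is the best over all run plans as well. The ends of the interval are then the models $l=\pm r$. Normalize their deviations to $N_0=1$ and add them. The sum has $N_0=2\cos(\Delta/2)$ and is left-right symmetric, so (\ref{main}) limits its signal-to-uncertainty ratio to $2\sqrt{1+pq}\cos(\Delta/2)$. A weight whose signal vanishes for no model has signals of the same sign at the two ends. One of them is therefore at most half of this limit.

At 500 GeV with $z_0=1$, we have $\nu=0.478$, $\vartheta_1=-15.2^\circ$, $\vartheta_2=65.2^\circ$, and
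\begin{equation}
w_*\propto1+\frac{0.95\,z}{1+1.257z+z^2},\qquad \cos\frac\Delta2=0.76 .
\end{equation}
The corresponding guarantee is 0.42 for the total cross section and 0.17 for the weight tuned to the SSM.

One can also scan $\vartheta$ over the interval and take the largest deficit of the weighted sum, measured in standard deviations. The global significance of such a scan is a standard problem \cite{Davies}. For large samples, the two normalized sums form a standard normal vector in a plane. In the SM, the probability that the scan exceeds $n>0$ is
\begin{equation}
\frac12\,\mathrm{erfc}\frac{n}{\sqrt2}+\frac{\Delta}{2\pi}\,e^{-n^2/2}.
\end{equation}
The second term comes from the sector of angle $\Delta$, and the first from the two adjacent right-angle sectors. For $\Delta=80.4^\circ$, the threshold $n=5.27$ ensures a global $5\sigma$ significance.

The scan contains the weight of the true model, whose deficit has the mean $\sqrt{1+pq}\,N_0$. For $pq=0.24$, we have $\sqrt{1+pq}\,N_0-5.27>N_0-5$ whenever $N_0\ge2.4$. So {\it this single test has a higher discovery probability than the model's own optimal observable for unpolarized beams, for every $Z'$ boson with $N_0\ge2.4$}. Compared with the tuned weight on the same sample, ignorance of the model costs less than 3\% in the discovery mass.

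\section{Effects of $Z$--$Z'$ mixing}\label{s:mix}

A small mixing angle $\theta_0$ shifts the $Z$ couplings by $\theta_0g'_i$ and adds
\begin{equation}
\delta A_{ij}=\theta_0\,\frac{s\,(g_ig'_j+g'_ig_j)}{s-M_Z^2}.
\end{equation}
This is again a real deviation. Inversion reverses the order of positive matrices, so (\ref{main}) shows that {\it the two-setting plan has a covariance matrix of $\xi$ and $\theta_0$ no larger than that of the plan it replaces}. A common normalization error, or an error in $\alpha_\mathrm{em}$ or $s_W^2$, is also equivalent to a real $\delta A_{ij}$. Adding the same Gaussian constraints to both information matrices preserves their order. The statement therefore survives when these quantities are fitted too.

The gain is easy to display in the limit $s_W^2=1/4$, $s\gg M_Z^2$, $z_0=1$. There $A_{LL}=A_{RR}=2A_{LR}$, $\zeta=3/5$, and $h=0.594$. Write $\delta A_{LL,RR}=X\pm Z$ and $\delta A_{LR}=\delta A_{RL}=Y$. For equal sharing, with the samples kept separate, (\ref{Jlong}) gives
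\begin{equation}
N^2\propto(1+pq)\big[(2X+Y)^2+h(X-2Y)^2+\Pi Z^2\big],
\end{equation}
where $\Pi=(4+h)P^2$. In terms of $v'=(l+r)/2$ and $a'=(l-r)/2$, the $Z'$ exchange has
\[
(X,Y,Z)\propto(v'^2+a'^2,\;v'^2-a'^2,\;2v'a'),
\]
and the mixing has $(X,Y,Z)\propto(a',-a',v')$. With $\xi$ left free, the inverse variance of $\theta_0$ is the Gram determinant of these two vectors divided by the squared norm of the first. With $t=v'^2/a'^2$, it is proportional to
\begin{equation}
(1+pq)\,v'^2\,
\frac{100ht+\Pi\,[(3t-1)^2+h(3+t)^2]}{(3t+1)^2+h(3-t)^2+4\Pi t}.
\end{equation}
Unpolarized beams correspond to $p=q=\Pi=0$.

The degeneracy at $v'=0$ found in Ref.~\cite{GM} persists for every beam state in this limit. For a pure vector $Z'$ boson, the mixing is invisible with unpolarized beams but is measured by the two settings. For $p=0.8$ and $q=0.3$, the error on $\theta_0$ falls by a factor of 1.7 in the $\chi$ model ($t=4$) and by 2.6 in the $\eta$ model ($t=9$).

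\section{Discussion}

We have maximized the $Z'$ signal over the observable and the run plan together. The maximum is given by (\ref{Nmax}) and (\ref{H}). Setting $N=2$, we obtain the 95\% exclusion reach
\begin{equation}
M_{Z'}^2=s\Big(1+\sqrt{{\cal L}\,\sigma_\mathrm{pt}H}\Big).
\label{reach}
\end{equation}

Table~\ref{t:reach} evaluates these formulas at 500 GeV, where $1/\alpha_\mathrm{em}=125.84$ and $\sigma_\mathrm{pt}=412$ fb. The other inputs are
\[
(f,b,h)=\begin{cases}
(0.9173,\ 0.2091,\ 0.5872), & \text{unpolarized},\\
(1.1767,\ 0.2593,\ 0.5847), & \text{setting }+,\\
(1.0983,\ 0.2593,\ 0.5897), & \text{setting }-.
\end{cases}
\]
For example, the $\chi$ model has $H=0.0522$ with unpolarized beams, $H=0.1531$ in the setting $+$, and $H_\mathrm{lim}=0.1596$.

\begin{table*}
\caption{\label{t:reach} Signal-to-uncertainty ratios and 95\% exclusion reaches (TeV) for $\sqrt s=500$ GeV, ${\cal L}=500$ fb$^{-1}$, $p=0.8$, $q=0.3$, and $z_0=1$. The subscripts denote the optimal observable for unpolarized beams (0), equal sharing with separate samples (eq), the global maximum (max), and the ceiling for any measurement (lim). The values of Ref.~\cite{GM} refer to $10^\circ<\theta<170^\circ$.}
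\centering
\begin{tabular}{cccccccccc}
\hline\hline
Model & $l$ & $r$ & Best setting & $N_\mathrm{eq}/N_0$ & $N_\mathrm{max}/N_0$ & Ref.~\cite{GM} & $M_0$ & $M_\mathrm{max}$ & $M_\mathrm{lim}$\\
\hline
SSM & $-0.607$ & $0.563$ & $+$ & 1.11 & 1.16 & 5.8 & 5.6 & 6.0 & 6.7\\
$\psi$ & $0.302$ & $-0.302$ & $-$ & 1.11 & 1.11 & 3.0 & 2.9 & 3.1 & 3.4\\
LRS & $0.391$ & $-0.451$ & $-$ & 1.12 & 1.20 & 4.2 & 4.0 & 4.4 & 4.9\\
SLH & $0.208$ & $-0.194$ & $+$ & 1.11 & 1.16 & 2.0 & 2.0 & 2.1 & 2.4\\
$\chi$ & $0.703$ & $0.234$ & $+$ & 1.28 & 1.71 & 5.3 & 5.1 & 6.7 & 6.8\\
$\eta$ & $0.191$ & $0.383$ & $-$ & 1.21 & 1.53 & 3.2 & 3.1 & 3.8 & 3.8\\
ALR & $-0.842$ & $-0.451$ & $+$ & 1.18 & 1.47 & 7.2 & 6.9 & 8.4 & 8.4\\
LH & $-0.510$ & $0$ & $+$ & 1.47 & 2.07 & 3.3 & 3.2 & 4.6 & 4.8\\
$\mathrm{U}(1)_{X,x=1}$ & $-0.861$ & $-1.435$ & $-$ & 1.17 & 1.42 & 12.6 & 12.1 & 14.4 & 14.5\\
$\mathrm{U}(1)_{X,x=-1.25}$ & $0.430$ & $1.148$ & $-$ & 1.28 & 1.69 & 8.8 & 8.4 & 11.0 & 11.1\\
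\hline\hline
\end{tabular}
\end{table*}

The reaches of Ref.~\cite{GM} are quoted there for polarized beams, but they agree within rounding with those implied by the unpolarized factors of that paper. They exceed our $M_0$ by less than 5\%. That calculation includes radiative corrections in the SM cross section while keeping a Born signal, so the comparison on equal terms is between $M_0$ and $M_\mathrm{max}$. The reach grows by 5\% to 43\%, and $M_\mathrm{max}$ is above the published value in all ten models.

These gains come from longitudinal polarization, whose usefulness was known. The new statement is that they are the largest possible: no other spin direction, luminosity sharing, or weight in $z$ and $\phi$ improves on $M_\mathrm{max}$. The last column shows what even an ideal measurement of the final spins could add. It is about 1\% or less for the $\chi$, $\eta$, ALR, and both $\mathrm{U}(1)_X$ models, 3\% for the LH model, and at most 12\% for the models with a suppressed vector coupling.

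Let us state the limits of the analysis. The inequality (\ref{G1}) holds for any cross section of the form (\ref{xs}), at any order of perturbation theory in the SM. The inequality (\ref{main}) and the numerical values use Born amplitudes and the linear term in $\delta A_{ij}$. The luminosity is taken to be independent of the spin directions. Apart from the uncertainties mentioned in Sec.~\ref{s:mix}, the errors are statistical. In particular, we have not included errors on the acceptance or on the degrees of polarization, whose control may require additional beam settings. Scalar and tensor couplings of the electron lie outside (\ref{xs}), and transverse beams retain their value for them \cite{POWER,Alt}.

\end{document}
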